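# The leading coefficient of the $L^2$-Alexander torsion from a single determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan proved that the leading coefficient of the $L^2$-Alexander torsion of a 3-manifold equals the relative $L^2$-torsion of the manifold cut along a norm-minimizing surface. He also proved that it equals the relative $L^2$-torsion of the guts, and that it is constant on open Thurston cones. We give a short proof of all three statements. We write the torsion as one Fuglede–Kadison determinant, read off from a triangulation, and prove its log-convexity by differentiating twice.

## 1. Introduction

Let $N$ be a compact, connected, oriented, irreducible 3-manifold with empty or toral boundary. We assume that $G=\pi_1N$ is infinite, since otherwise $H^1(N)=0$ and there is no leading coefficient. Then $G$ is torsion-free and $\chi(N)=0$. Write $x_N$ for the Thurston norm.

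For $\phi\in H^1(N;\mathbb R)$, the $L^2$-Alexander torsion $\tau^{(2)}(N,\phi)$ of Dubois–Friedl–Lück [DFL] is a function of $t>0$, defined up to a factor $t^r$. Its leading coefficient is defined by the following theorem.

**Liu's theorem** [Liu, Theorem 1.2]. *Let $N\ne S^1\times D^2$. There is a number $C(N,\phi)>0$ such that every representative $f$ of $\tau^{(2)}(N,\phi)$ is everywhere positive and satisfies, for some real $a,b$,*
$$f(t)\sim C(N,\phi)\,t^{a}\quad(t\to0),\qquad f(t)\sim C(N,\phi)\,t^{b}\quad(t\to\infty),\qquad b-a=x_N(\phi).\tag{L}$$

Replacing $\phi$ by $r\phi$ replaces $t$ by $t^r$, so $C(N,r\phi)=C(N,\phi)$ for $r\neq0$.

A properly embedded oriented surface $S$ dual to $\phi$ is *norm-minimizing* if $\chi_-(S)=x_N(\phi)$ and no nonempty union of its components is null-homologous. The manifold obtained by cutting along $S$ is $N\backslash\!\backslash S$, and $S_\pm$ are the two copies of $S$ in its boundary.

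**Theorem** (Duan [D1, Theorems 1.1–1.3]).

**A.** *If $S$ is a norm-minimizing surface dual to $\phi\in H^1(N;\mathbb Z)$, then $C(N,\phi)=\tau^{(2)}(N\backslash\!\backslash S,S_-)$.*

**B.** *If $\phi$ is primitive with guts $\Gamma(\phi)$, then $C(N,\phi)=\tau^{(2)}(\Gamma(\phi),R_-\Gamma(\phi))$.*

**C.** *The function $C(N,\cdot)$ is constant on each open Thurston cone of $H^1(N;\mathbb R)$.*

In the solid torus, "norm-minimizing" must be understood to include "incompressible", in order to exclude a meridian disc tubed to the boundary. Then $S$ consists of coherently oriented meridian discs, the cut manifold is a product, and the guts are empty. The torsion is $\max(1,t^{\phi(\mathrm{core})})^{-1}$, so every quantity in the theorem equals $1$. **From now on $N\neq S^1\times D^2$.**

### Previous proofs

Ben Aribi, Friedl and Herrmann [BFH] proved the inequality $\le$ in A and conjectured equality. The only proof of the theorem that I know is Duan's.

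His proof of A starts from three constructions in [BFH]: doubling to make $N$ closed, Turaev's algorithm to make the cut manifold connected, and a special cell structure. It then applies a convergence criterion for determinants. That criterion rests on Liu's convexity theorem [Liu, Theorem 5.1], which is proved by approximating residually finite groups by virtually abelian quotients. The proof also needs the positivity of the relative torsion [Her]. Duan's later decomposition formula for the universal $L^2$-torsion [D3] again uses Turaev's algorithm and a special cell structure.

His proof of C uses B, the geometric decomposition, virtual fibering, Fried's theory of suspension flows, a multivariable convexity theorem [D2], upper semicontinuity of $C(N,\cdot)$, and the Agol–Zhang invariance theorem for guts [AZ].

### What is new

The proof below invokes none of those ingredients. It uses (L), which Duan also uses, and textbook facts about determinants and 3-manifolds. Liu's theorem is deep, but it is needed to state the result, and we use only its statement. There are three simplifications.

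1. One short computation (Lemma 1) gives both the convexity and the convergence of determinants, for every group.
2. One matrix (Section 3) computes the torsion from any triangulation. It handles boundary, disconnected complements and non-primitive classes with no reduction steps.
3. Part C follows in a few lines from convexity and scaling. It is independent of A, B and sutured manifold theory.

We also obtain a limit formula for incompressible surfaces that need not minimize the norm (Proposition 4).

Several ideas are borrowed. Letting $t\to0$ in a matrix is the strategy of [BFH], and using convexity to control this limit and the function $\log C(N,\cdot)$ is Duan's idea. The step from A to B is his in substance. The computation in Lemma 1 is the standard one behind Brown's subharmonicity theorem [Br, HS]. The monotonicity it yields is a form of the noncommutative Jensen inequality [Arv, Lab, Nay]. Lemma 2 is a variant of Turaev's matrix-chain formula; compare [DFL, Lemma 3.2].

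## 2. Determinants

Let $X:V\to W$ be a morphism of finitely generated Hilbert $\mathcal NG$-modules of equal von Neumann dimension. Its *regular Fuglede–Kadison determinant* $\Delta(X)\ge0$ is given by
$$\log\Delta(X)=\inf_{\varepsilon>0}\tfrac12\operatorname{tr}\log(X^*X+\varepsilon).$$
The infimum is the decreasing limit as $\varepsilon\downarrow0$. For an arbitrary morphism, the Fuglede–Kadison determinant $\det X$ is $\Delta$ of the induced map $(\ker X)^\perp\to\overline{\operatorname{im}X}$. We use the following standard facts [Lück, §1.1, §3.2, especially Theorem 3.14].

* A morphism between modules of equal dimension is injective if and only if it has dense image. If it is not injective, then $\Delta=0$.
* $\Delta$ is multiplicative. For a block triangular map whose diagonal blocks act between modules of equal dimension, it is the product of the values on those blocks.
* Dimensions and determinants are unchanged by induction from a subgroup.
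* If $g\in G$ has infinite order, right multiplication by $1-g$ on $\ell^2G$ has $\Delta=1$.

The torsion of a finite Hilbert chain complex with differential $\partial$ is $\tau(\partial)=\prod_k(\det\partial_k)^{(-1)^k}$ if the complex is $L^2$-acyclic and these determinants are positive. Otherwise it is $0$. The relative $L^2$-torsion $\tau^{(2)}(M,R)$ is the product, over the components of $M$, of the torsions of the relative $\ell^2$-chain complexes of their universal covers.

### Heights

Let $E,E'$ be free $G$-sets with finitely many orbits. A *matrix* is a $G$-equivariant linear map $X:\mathbb CE\to\mathbb CE'$. It extends to a bounded map $\ell^2E\to\ell^2E'$. The trace of an equivariant operator $T$ on $\ell^2E$ is $\sum_c\langle Tc,c\rangle$, summed over orbit representatives.

A *height of class* $\phi\in\operatorname{Hom}(G,\mathbb R)$ is a function $h:E\cup E'\to\mathbb R$ with
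$$h(gc)=h(c)+\phi(g).$$
The heights of all classes form a vector space. The entry $\langle Xc,c'\rangle$ has *degree* $h(c')-h(c)$. Grouping entries by degree writes $X$ as a finite sum of matrices $X_{(d)}$. For $z\in\mathbb C$ put
$$X^{zh}=e^{zh}Xe^{-zh}=\sum_d e^{zd}X_{(d)}.$$
This is again a matrix, and the operation respects composition.

**Lemma 1.** *Let $X$ be a square matrix, meaning that $E$ and $E'$ have equally many orbits.*

(a) *The function $h\mapsto\log\Delta(X^h)\in[-\infty,\infty)$ is convex.*

(b) *If all nonzero entries of $X$ have degree $\geq0$ for $h$, then $\Delta(X^{sh})\to\Delta(X_{(0)})$ as $s\to-\infty$.*

*Proof.* Fix $h$ and $\varepsilon>0$, and put
$$B=X^{zh},\qquad B'=dB/dz,\qquad T=B^*B+\varepsilon,\qquad u_\varepsilon(z)=\operatorname{tr}\log T .$$
Expanding $\log T=\log r-\sum_{k\ge1}(1-T/r)^k/k$ for large $r$ and using cyclicity of the trace gives $du_\varepsilon=\operatorname{tr}(T^{-1}dT)$. Since $B$ is holomorphic, $\partial u_\varepsilon/\partial z=\operatorname{tr}(T^{-1}B^*B')$. Differentiating again,
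$$\frac{\partial^2u_\varepsilon}{\partial\bar z\,\partial z}=\operatorname{tr}\Big(T^{-1}\,(B')^*\big(1-BT^{-1}B^*\big)B'\Big)\ \ge\ 0 .$$
The inequality holds because $1-BT^{-1}B^*=\varepsilon(BB^*+\varepsilon)^{-1}$ is positive, and a product of two positive operators has nonnegative trace.

Replacing $z$ by $z+i\theta$ conjugates $\log T$ by the diagonal unitary $e^{i\theta h}$. This preserves diagonal entries, and hence the trace. So $u_\varepsilon$ depends only on $s=\operatorname{Re}z$, and the inequality says that $u_\varepsilon(s)$ is convex.

Letting $\varepsilon\downarrow0$ shows that $\log\Delta(X^{sh})$ is convex in $s$. Applied to $X^{h_0}$ in place of $X$, this gives convexity on every line $h_0+sh$, which is (a).

In (b), $X^{sh}\to X_{(0)}$ in norm. So $u_\varepsilon(s)$ has the finite limit $\operatorname{tr}\log(X_{(0)}^*X_{(0)}+\varepsilon)$ at $-\infty$. A convex function with a finite limit at $-\infty$ is nondecreasing. The limits in $s$ and in $\varepsilon$ are therefore both infima, and they commute:
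$$\lim_{s\to-\infty}2\log\Delta(X^{sh})=\inf_s\inf_\varepsilon u_\varepsilon(s)=\inf_\varepsilon\inf_s u_\varepsilon(s)=2\log\Delta(X_{(0)}).\qquad\square$$

## 3. The torsion is one determinant

**Lemma 2.** *Let $0\to V_3\to V_2\to V_1\to V_0\to0$ be a Hilbert chain complex with differential $\partial$ and Euler characteristic zero. Suppose that the morphisms $\sigma:V_0\to V_1$ and $\rho:V_2\to V_3$ satisfy $\Delta(\partial_1\sigma)=\Delta(\rho\partial_3)=1$. Define*
$$A:V_2\oplus V_0\to V_3\oplus V_1,\qquad A(x,y)=(\rho x,\ \partial_2x+\sigma y).$$
*Then $\tau(\partial)=\Delta(A)$, whether or not the complex is $L^2$-acyclic.*

*Proof.* By hypothesis $\partial_3$ is injective and $\partial_1$ has dense image. Put $Y=\overline{\operatorname{im}\partial_3}$ and $Z=\ker\partial_1$. Then $\dim Y=\dim V_3$ and $\dim Z^\perp=\dim V_0$, so $\dim Y^\perp=\dim Z$.

As a map $Y\oplus Y^\perp\oplus V_0\to V_3\oplus Z\oplus Z^\perp$, the operator $A$ is upper triangular. Its diagonal blocks are
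$$\rho|_Y,\qquad \partial_2':Y^\perp\to Z,\qquad p\sigma,$$
where $\partial_2'$ is the restriction of $\partial_2$ and $p$ is the projection onto $Z^\perp$. Factoring $\rho\partial_3$ through $Y$ and $\partial_1\sigma$ through $Z^\perp$ gives $\Delta(\rho|_Y)\det\partial_3=1$ and $\Delta(p\sigma)\det\partial_1=1$. Hence
$$\Delta(A)=\frac{\Delta(\partial_2')}{\det\partial_1\,\det\partial_3}.$$
The complex is $L^2$-acyclic exactly when $\partial_2'$ is injective, and then $\Delta(\partial_2')=\det\partial_2$. Otherwise $\Delta(A)$ and $\tau(\partial)$ are both zero. $\square$

Triangulate $N$ and orient its simplices, giving the tetrahedra the orientation of $N$. Let $E_k$ be the set of $k$-simplices of the universal cover $\widetilde N$, and let $\partial$ be the boundary matrix. From now on heights are defined on all simplices of $\widetilde N$.

Choose one lift of each simplex of $N$. Let $h_\phi$ be the height of class $\phi$ that vanishes on these lifts; it is linear in $\phi$. In this basis, $\partial^{sh_\phi}$ is obtained from $\partial$ by the substitution $g\mapsto e^{s\phi(g)}g$. So the definition of the $L^2$-Alexander torsion reads
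$$\tau^{(2)}(N,\phi)(e^s)=\tau(\partial^{sh_\phi}).$$

The *dual graph* of $N$ has a node for each tetrahedron and an edge for each interior triangle. A *loop system* consists of an edge loop based at each vertex of $N$ and a dual loop based at each tetrahedron, all homotopically nontrivial in $N$. The loops need not be embedded or disjoint.

Fix a loop system. For $c\in E_0\cup E_3$, lift the corresponding loop to a path $\lambda_c$ starting at $c$, and call its endpoint $Jc$. On each orbit $Gc\cong G$, the map $J$ is right multiplication by a nontrivial element, which has infinite order. Define matrices $\sigma$ and $\rho$ as follows.

* For a vertex $c$, let $\sigma c$ be the 1-chain $-\lambda_c$.
* For a tetrahedron $c$, let $\rho^*c$ be the sum of the triangles crossed by $\lambda_c$, each oriented as a face of the tetrahedron being left. Let $\rho$ be the adjoint of $\rho^*$.

Both $\partial_1\sigma c$ and $\partial_3^*\rho^*c$ telescope to $c-Jc$. Hence
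$$\partial_1\sigma=1-J,\qquad \rho\partial_3=1-J^{-1},\tag{1}$$
and both operators have $\Delta=1$. Let $A$ be the matrix built from $\partial,\sigma,\rho$ as in Lemma 2. It is square because $\chi(N)=0$.

A height $m$ of class zero is a function on the simplices of $N$, and $e^m$ is a scalar on each orbit. Since $A$ maps even-dimensional chains to odd-dimensional chains, multiplicativity gives
$$\Delta(A^{h+m})=\Delta(A^h)\,\exp\Big(-\sum_{c\subset N}(-1)^{\dim c}\,m(c)\Big).\tag{2}$$

**Lemma 3.** *Suppose that $\phi$ vanishes on every loop of the system, and let $h$ be any height of class $\phi$. Then $f(e^s)=\Delta(A^{sh})$ represents $\tau^{(2)}(N,\phi)$.*

*Proof.* By (2) we may take $h=h_\phi$. The map $J$ preserves $h$, so twisting by $sh$ leaves the right sides of (1) unchanged. Apply Lemma 2 to $\partial^{sh},\sigma^{sh},\rho^{sh}$. $\square$

## 4. Proof of A

Call a properly embedded oriented surface $S\subset N$ *good* if each component is $\pi_1$-injective and is neither a sphere nor a disc. By van Kampen's theorem, the components of $N\backslash\!\backslash S$ are then $\pi_1$-injective in $N$.

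Norm-minimizing surfaces are good, by the usual argument. Since $N$ is irreducible and not a solid torus, $\partial N$ is incompressible. So spheres and discs are null-homologous, and hence so are compressible tori and annuli. Compressing a component of negative Euler characteristic would lower $\chi_-$. The loop theorem now gives $\pi_1$-injectivity.

We take the dual class of $S$ to count crossings from the $S_-$ side to the $S_+$ side. We prove A for both $S_-$ and $S_+$, so this convention is immaterial.

**Proposition 4.** *Let $S$ be a good surface dual to $\phi$, and let $M=N\backslash\!\backslash S$. Some representative $f$ of $\tau^{(2)}(N,\phi)$ satisfies*
$$\lim_{t\to0}f(t)=\tau^{(2)}(M,S_-),\qquad \lim_{t\to\infty}t^{\chi(S)}f(t)=\tau^{(2)}(M,S_+).$$

*Proof.* If $S$ is empty, then $\phi=0$ and the claim is immediate. Otherwise triangulate $N$ with $S$ as a subcomplex and subdivide barycentrically once. Then $N\setminus S$ deformation retracts onto the union of the simplices disjoint from $S$.

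*The loops.* Each component of $S$ contains a loop that is nontrivial in $N$. Pushing these loops off $S$ shows that each component of $N\setminus S$ does too. So we can choose a loop system in which the loops at vertices of $S$ lie in $S$ and all other loops miss $S$. The class $\phi$ vanishes on all of them.

*The height.* Let $\widetilde S\subset\widetilde N$ be the preimage of $S$, and fix a base point off $\widetilde S$. For a simplex $c$, let $h(c)$ be the algebraic intersection number of $\widetilde S$ with a path from the base point to an interior point of $c$. If $c\subset\widetilde S$, first push that point slightly to the positive side. As $\widetilde N$ is simply connected, this is well defined, and it is a height of class $\phi$. By Lemma 3, $f(e^s)=\Delta(A^{sh})$ represents $\tau^{(2)}(N,\phi)$.

*The degrees.* The height is constant along each path $\lambda_c$, so $\sigma$ and $\rho$ have degree $0$. If $c'$ is a face of $c$, then $h(c')=h(c)$ with one exception: when $c'\subset\widetilde S$, $c\not\subset\widetilde S$, and $c$ meets $c'$ from the negative side, we have $h(c')=h(c)+1$. Thus all nonzero entries of $A$ have degree $0$ or $1$.

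*The degree-zero part.* Cut $N$ along $S$, and identify each simplex of $S$ with its copy in $S_+$. The simplices of $N$ then correspond exactly to the simplices of $M$ not contained in $S_-$. The incidences of degree $1$ are exactly those in which the face lies in $S_-$ after cutting.

Therefore $D=\partial_{(0)}$ is the boundary matrix of the pair $(M,S_-)$, lifted to the $G$-cover induced by $\widetilde N$. By $\pi_1$-injectivity and induction, $\tau(D)=\tau^{(2)}(M,S_-)$. Taking degree-zero parts in (1) gives $D_1\sigma=1-J$ and $\rho D_3=1-J^{-1}$. So Lemma 2 applies to $D,\sigma,\rho$, and its matrix is $A_{(0)}$. By Lemma 1(b),
$$\lim_{s\to-\infty}f(e^s)=\Delta(A_{(0)})=\tau^{(2)}(M,S_-).$$

*The other end.* Exchange the two sides of $S$. This leaves $A$ unchanged and replaces $h$ by $h'=\mathbf 1_S-h$, where $\mathbf 1_S$ is the indicator function of the simplices of $\widetilde S$. The same argument gives $\Delta(A^{-sh'})\to\tau^{(2)}(M,S_+)$ as $s\to+\infty$. By (2), $\Delta(A^{-sh'})=e^{s\chi(S)}f(e^s)$. $\square$

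**Corollary 5.** *If $S$ is a good surface dual to $\phi$ and $-\chi(S)=x_N(\phi)$, then*
$$C(N,\phi)=\tau^{(2)}(N\backslash\!\backslash S,S_-)=\tau^{(2)}(N\backslash\!\backslash S,S_+).$$
*In particular, A holds.*

*Proof.* Let $a,b$ be the exponents in (L) for the representative $f$ of Proposition 4. Both limits there are finite, so $a\ge0$ and $b+\chi(S)\le0$. But $b+\chi(S)=b-x_N(\phi)=a$. Hence $a=b+\chi(S)=0$, and by (L) both limits equal $C(N,\phi)$. $\square$

## 5. Proof of B

We recall the definition of the guts [AZ, D1]. Let $F=\Sigma_1\cup\dots\cup\Sigma_k$ be a maximal family of disjoint, non-parallel, norm-minimizing decomposition surfaces, each dual to $\phi$. Then $M=N\backslash\!\backslash F$ is a sutured manifold whose surfaces $R_\pm$ are the two copies of $F$. Decompose $M$ along a maximal disjoint family $P$ of non-parallel product discs and product annuli, and discard the product components. The result is $\Gamma(\phi)$.

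Here $P\cong K\times[0,1]$, where $K$ is a union of arcs and circles, $P\cap R_-=K\times\{0\}$ and $P\cap R_+=K\times\{1\}$. By definition, a product annulus does not cobound a solid cylinder. Up to an isotopy of the sutures, the decomposition yields the pair
$$M'=M\setminus\big(P\times(-1,1)\big),\qquad R'_-=R_-\cap M'.$$

The surface $F$ is good and dual to $k\phi$, and $-\chi(F)=x_N(k\phi)$. By Corollary 5,
$$C(N,\phi)=C(N,k\phi)=\tau^{(2)}(M,R_-).$$

Each annulus of $P$ is $\pi_1$-injective. Otherwise its boundary circles would bound discs in $R_\pm$, and it would cobound a solid cylinder because $M$ is irreducible. So the components of $M'$ are $\pi_1$-injective in $N$, and all torsions may be computed in the $G$-covers induced by $\widetilde N$.

The square $[0,1]\times[-1,1]$ collapses onto its three sides other than $\{1\}\times[-1,1]$. Taking the product with $K$ collapses $M$ onto $M'\cup R_-$. Simple homotopy invariance of $L^2$-torsion [Lück, §3.4] and excision give
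$$\tau^{(2)}(M,R_-)=\tau^{(2)}(M'\cup R_-,R_-)=\tau^{(2)}(M',R'_-).$$
A product component collapses onto its part of $R'_-$, so it contributes a factor $1$. The remaining components form $\Gamma(\phi)$. $\square$

## 6. Proof of C

**Proposition 6.** *If $\alpha,\beta\in H^1(N;\mathbb R)$ satisfy $x_N(\alpha+\beta)=x_N(\alpha)+x_N(\beta)$, then $C(N,\alpha+\beta)\le C(N,\alpha)$.*

*Proof.* If $G$ is abelian, then $N$ is $T^2\times[0,1]$ or $T^3$, by Stallings' fibration theorem. For these two manifolds every $L^2$-Alexander torsion is represented by $1$ [DFL, Theorem 1.2].

Otherwise, choose a loop system in which every loop is freely homotopic to a fixed nontrivial commutator. Every class vanishes on these loops, so Lemma 3 applies to all classes with the same matrix $A$. Put
$$H(\phi)=\log\Delta(A^{h_\phi})+\log\Delta(A^{-h_\phi}).$$
By Lemma 1(a), $H$ is convex on $H^1(N;\mathbb R)$. By (L), it is finite and
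$$H(s\phi)=s\,x_N(\phi)+2\log C(N,\phi)+o(1)\qquad(s\to+\infty).\tag{3}$$
For $0<\lambda<1$, convexity gives
$$H\big(s(\alpha+\beta)\big)\le\lambda\,H\Big(\frac{s}{\lambda}\,\alpha\Big)+(1-\lambda)\,H\Big(\frac{s}{1-\lambda}\,\beta\Big).$$
Insert (3). The terms linear in $s$ cancel by hypothesis, and letting $s\to\infty$ leaves
$$\log C(N,\alpha+\beta)\le\lambda\log C(N,\alpha)+(1-\lambda)\log C(N,\beta).$$
Now let $\lambda\to1$. $\square$

Let $\mathcal C$ be an open Thurston cone: the cone over an open face, of any dimension, of the unit ball of $x_N$, or a component of $\{x_N=0\}\setminus\{0\}$. Its closure $\overline{\mathcal C}$ is a convex cone on which $x_N$ is additive, and $\mathcal C$ lies in the relative interior of $\overline{\mathcal C}$.

Take $\psi\in\mathcal C$ and $\phi\in\overline{\mathcal C}$. For large $r$ we have $r\psi-\phi\in\overline{\mathcal C}$. Proposition 6 with $\alpha=\phi$ and $\beta=r\psi-\phi$ gives
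$$C(N,\psi)=C(N,r\psi)\le C(N,\phi).$$
If $\phi$ also lies in $\mathcal C$, exchanging $\phi$ and $\psi$ gives equality. This proves C. $\square$

The last display also gives Duan's corollary that the leading coefficient on the boundary of a cone is at least its value on the cone.

## References

[AZ] I. Agol, Y. Zhang, *Guts in sutured decompositions and the Thurston norm*, arXiv:2203.12095.

[Arv] W. Arveson, *Analyticity in operator algebras*, Amer. J. Math. 89 (1967), 578–642.

[BFH] F. Ben Aribi, S. Friedl, G. Herrmann, *The leading coefficient of the $L^2$-Alexander torsion*, Ann. Inst. Fourier 72 (2022), 1993–2035.

[Br] L. G. Brown, *Lidskii's theorem in the type II case*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. 123 (1986), 1–35.

[D1] J. Duan, *Guts determine the leading coefficients of $L^2$-Alexander torsions*, arXiv:2311.04115.

[D2] J. Duan, *On the positivity of twisted $L^2$-torsion for 3-manifolds*, Algebr. Geom. Topol. 24 (2024), 2307–2329.

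[D3] J. Duan, *Universal $L^2$-torsion and sutured decomposition for 3-manifolds*, arXiv:2512.01305.

[DFL] J. Dubois, S. Friedl, W. Lück, *The $L^2$-Alexander torsion of 3-manifolds*, J. Topol. 9 (2016), 889–926.

[HS] U. Haagerup, H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007), 209–263.

[Her] G. Herrmann, *Sutured manifolds and $\ell^2$-Betti numbers*, Q. J. Math. 74 (2023), 1435–1455.

[Lab] L. E. Labuschagne, *A noncommutative Szegő theorem for subdiagonal subalgebras of von Neumann algebras*, Proc. Amer. Math. Soc. 133 (2005), 3643–3646.

[Liu] Y. Liu, *Degree of $L^2$-Alexander torsion for 3-manifolds*, Invent. Math. 207 (2017), 981–1030.

[Lück] W. Lück, *$L^2$-Invariants: Theory and Applications to Geometry and K-Theory*, Springer, 2002.

[Nay] S. Nayak, *Jensen's inequality in finite subdiagonal algebras*, arXiv:1807.11652.
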